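# Exact Equation of State of the BChS Model with Group Interactions and the Limit of Its Ising Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Biswas–Chatterjee–Sen (BChS) model of $N$ agents interacting in groups of size $q$, over the whole range $1\le q\le N-1$. The mean-field equations are solved in terms of central trinomial coefficients. This gives the entire ordered branch and a closed form for the critical noise $p_c(q)$. We prove that the order parameter and $p_c(q)$ increase strictly with $q$, and that every mean-field trajectory converges. We then derive the finite-size scaling functions rigorously from the $N$-agent dynamics. In the window $p-p_c(q)=\mathcal O(N^{-1/2})$, the order parameter has the mean-field Ising limit law if and only if $q/N\to0$. In that case it is of size $(Nq)^{-1/4}$ and relaxes on the timescale $(N/q)^{1/2}$, with explicit amplitudes. For $q/N\to\alpha>0$ we obtain a different, explicit family of limit laws, with exponents $\beta=1$, $\gamma=0$ and $\nu=2$.

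## I. INTRODUCTION

Kinetic exchange models describe how repeated encounters between individuals can produce a collective opinion [1,2]. In the BChS model [3], an encounter is antagonistic with probability $p$. On the complete graph, order is lost at $p=1/4$ with mean-field Ising exponents. Ising behavior has since been reported for many variants [4,5].

Pradhan [6] recently replaced the single partner of the BChS model by a group of $q$ agents, with $1\le q\le N-1$. Linear stability analysis gave $p_c(q)$ as a ratio of multinomial sums, and its growth with $q$ was observed by evaluating these sums. A local expansion and simulations led to the conclusion that the transition is of mean-field Ising type for every $q$. The ordered state was found explicitly only for $q=1$.

The effect of group size has also been examined in two-state models. Muslim et al. [7] treated noisy majority rule with random group sizes. For the majority-vote model on networks, Chen et al. [8] used a Fokker–Planck approximation. Sampaio-Filho and Moreira [9] found numerically that its critical magnetization and susceptibility decay with the mean degree with powers $1/4$ and $1/2$. Fronczak and Fronczak [10] solved it on the complete graph, where the stationary weight is exponential in the absolute magnetization. That solution rests on detailed balance. The BChS model has a second collective variable, the activity, and no such solution is available.

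The quartic law that characterizes mean-field Ising criticality is classical in equilibrium [11,12]. Its dynamical counterpart has been proved for several particle systems by eliminating fast variables [13,14], and we use the same idea. The additional difficulty here is that the estimates must hold uniformly in a group size that may grow with $N$.

In this work we first solve the mean-field equations for every $q$ and determine their global behavior. We then find the limit law of the order parameter in the critical window for all group sizes. At fixed $q$ this proves the universality proposed in Ref. [6] and corrects the critical amplitude given there. When the group is a finite fraction of the population, the universality fails. All results are analytical.

## II. MODEL AND DYNAMICS

Each of $N$ agents holds an opinion in $\{-1,0,+1\}$ and is updated at rate one. The selected agent, with opinion $\sigma$, draws $q$ distinct agents uniformly from the other $N-1$. Thus for $q=N-1$ it consults everybody else, as in Ref. [6]. If $S$ is the sum of the opinions in the group, then

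$$
\sigma\to\operatorname{sgn}(\sigma+\eta),\qquad \eta=\mu\operatorname{sgn}S, \tag{1}
$$

where $\mu=-1$ with probability $p$ and $\mu=+1$ otherwise. We take $0<p<1$ and write $\varepsilon=1-2p$.

Let $M$ be the sum of all opinions and $K$ the number of non-neutral agents. The order parameter is $O=M/N$ and the activity is $s=K/N$.

An agent can move precisely when some group of other agents has $S\ne0$, so every possible move can be undone. The all-neutral configuration is therefore isolated, and we discard it.

All other configurations communicate, because an agent can move whenever the other opinions have a nonzero sum. If $M>0$, opinions can be raised one at a time until all equal $+1$, and similarly for $M<0$. From $M=0$ both $M=1$ and $M=-1$ can be reached. Hence there is a unique stationary law $\pi$, and it is symmetric under $O\to-O$. Stationary averages are written $\langle\cdot\rangle$.

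Throughout, $c$ and $C$ denote positive constants that do not depend on $N$, $q$ or the configuration. The notation $A\asymp B$ means $cB\le A\le CB$.

## III. MEAN-FIELD THEORY AND PHASE STRUCTURE

### A. Rate equations

In mean-field theory the group members are independent, with probabilities $f_\pm=(s\pm O)/2$ and $f_0=1-s$. Put

$$
G=P(S>0)-P(S<0),\qquad H=P(S\ne0).
$$

Note that $H>0$ whenever $s>0$. The rate equations are [6]

$$
\dot O=F_O=\varepsilon\Big(1-\frac s2\Big)G-\frac{OH}{2},\qquad
\dot s=F_s=\Big(1-\frac{3s}2\Big)H+\frac{\varepsilon OG}{2}. \tag{2}
$$

Eliminating $G$ gives the identity

$$
F_s=H\,\frac{O^2-(3s-2)(2-s)}{4-2s}+\frac{O\,F_O}{2-s}. \tag{3}
$$

To evaluate $G$ we add the group members one at a time, as is customary for best-of-$n$ contests. Let $S_n$ be the sum of the first $n$ opinions, and let $w_n=P(S_n=0)$. The next member changes the mean of $\operatorname{sgn}S_n$ by

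$$
w_n(f_+-f_-)-f_-P(S_n=1)+f_+P(S_n=-1).
$$

The last two terms count sequences of length $n+1$ with equally many $+1$ and $-1$ entries. Reversing all signs preserves the probability of such a sequence, so these terms cancel. Therefore

$$
G=O\sum_{n=0}^{q-1}w_n,\qquad H=1-w_q. \tag{4}
$$

It follows that $F_O=O\Lambda$, where

$$
\Lambda(O,s)=\varepsilon\Big(1-\frac s2\Big)\sum_{n=0}^{q-1}w_n-\frac{1-w_q}{2}. \tag{5}
$$

### B. Fixed points and phase boundary

**Equation of state.** By Eq. (3), every fixed point with $s>0$ lies on the curve $O^2=(3s-2)(2-s)$, as noted in Ref. [6]. This condition is equivalent to $f_+f_-=f_0^2$.

Write $x=f_0\in[0,1/3]$. On the curve, every sequence of $n$ opinions with zero sum has the same probability $x^n$. Hence $w_n=T_nx^n$, where

$$
T_n=1,\,1,\,3,\,7,\,19,\,51,\dots\qquad(n=0,1,2,\dots)
$$

is the central trinomial coefficient, the constant term of $(z^{-1}+1+z)^n$.

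The endpoint $x=1/3$ is the disordered fixed point $(O,s)=(0,2/3)$. The other fixed points solve $\Lambda=0$, that is,

$$
\boxed{\,1-2p=E_q(x)\equiv\frac{1-T_qx^q}{(1+x)\sum_{n=0}^{q-1}T_nx^n},\qquad (O^*)^2=(1+x)(1-3x).\,} \tag{6}
$$

The numerator of $E_q$ is positive and decreasing, and the denominator is increasing. So $E_q$ decreases strictly from $1$ to $\varepsilon_c\equiv E_q(1/3)$. Define $p_c=(1-\varepsilon_c)/2$. There is then exactly one ordered pair $\pm O^*$ for $p<p_c$ and none for $p\ge p_c$, and $O^*$ vanishes continuously at $p_c$.

For $q=1$, Eq. (6) gives $x=p/(1-p)$ and $O^*=\sqrt{1-4p}/(1-p)$, the result of Ref. [3].

**Critical noise.** We use the standard recurrence [15]

$$
(n+1)T_{n+1}=(2n+1)T_n+3nT_{n-1}. \tag{7}
$$

With $u_n=T_n/3^n$, it can be written as

$$
2u_n=(n+1)(3u_{n+1}+u_n)-n(3u_n+u_{n-1}).
$$

Summing over $n$ gives

$$
\chi_q\equiv\sum_{n=0}^{q-1}u_n=\frac q2\,(3u_q+u_{q-1}). \tag{8}
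$$

Since $\varepsilon_c=3(1-u_q)/(4\chi_q)$, we find

$$
\boxed{\,p_c(q)=\frac12-\frac{3^q-T_q}{4q\,(T_q+T_{q-1})}.\,} \tag{9}
$$

This gives $1/4$, $5/16$, $1/3$ and $73/208$ for $q=1,\dots,4$, and $p_c(10)=0.3964\ldots$, in agreement with Ref. [6].

**Dependence on the group size.** The ratios $z_n=T_{n+1}/T_n$ satisfy $z_0=1$ and $(n+1)z_n=2n+1+3n/z_{n-1}$. By induction,

$$
3-\frac{2}{n+1}\le z_n\le3. \tag{10}
$$

Indeed, the upper bound on $z_{n-1}$ gives the lower bound on $z_n$. The lower bound on $z_{n-1}$ gives $3n/z_{n-1}\le3n^2/(3n-2)\le n+2$, and hence $z_n\le3$. In particular, $u_n\le1/3$ for $n\ge1$.

Fix $0<x\le1/3$, and let $\bar z_q$ be the average of $z_0,\dots,z_{q-1}$ with weights $T_nx^n$. Then

$$
(1+x)E_q(x)=1-x\bar z_q.
$$

No weight exceeds one, and $z_0=1$ has weight one. So $\bar z_q\le3-2/q<z_q$. Including $z_q$ therefore raises the average, which proves

$$
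E_{q+1}(x)<E_q(x). \tag{11}
$$

At $x=1/3$ this gives $p_c(q+1)>p_c(q)$ for every $q$. At fixed $p<p_c(q)$ it shows that the root $x$ decreases with $q$, so $O^*$ increases strictly with $q$ as well.

**Global stability.** Use the clock $dt'=H\,dt$ and put $J=\varepsilon G/H$, so that $|J|<1$. Then

$$
\frac{df_\pm}{dt'}=\frac12\big[f_0(1\pm J)-f_\pm(1\mp J)\big]. \tag{12}
$$

Since $ds/dt'\ge1-2s$, each region $s\ge s_0$ with $0<s_0\le1/2$ is invariant. There $H$ is bounded below, so the two clocks are comparable.

For $p\ge1/2$, Eq. (5) gives $\Lambda\le-H/2$. Hence $O\to0$, and then $s\to2/3$.

For $p<1/2$, observe that replacing neutral agents by positive ones raises $P(S>0)$ and lowers $P(S<0)$. So $J$ is nondecreasing in $f_+$ and nonincreasing in $f_-$. Both off-diagonal entries of the Jacobian of Eq. (12) are therefore nonpositive, and Hirsch's argument for planar competitive systems [16] applies, as follows.

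A linear system with this sign pattern preserves the cone $\mathcal C=\{(d_+,d_-):d_+\ge0\ge d_-\}$ and its negative. The velocity along a trajectory solves such a system. It either enters one of the two cones and stays there, or remains forever in one of the two other open quadrants. In each case $f_+$ and $f_-$ are eventually monotone, so the trajectory converges to a fixed point.

The sign of $O$ is conserved because $\dot O=O\Lambda$. At the disordered point $\Lambda$ equals

$$
\lambda=\tfrac43\chi_q\,(p_c-p). \tag{13}
$$

For $p<p_c$ this is positive, so every trajectory with $O\neq0$ tends to the ordered state of the same sign. For $p\ge p_c$ every trajectory with $s>0$ tends to the disordered state. Hysteresis and sustained oscillations are thus excluded for all $q$.

At $p=p_c$ the convergence is uniform on $s\ge s_0$. To see this, note that the difference of two trajectories solves a linear system with the same sign pattern, obtained by averaging the Jacobian along the segment joining them. Every trajectory is therefore squeezed, in the order defined by $\mathcal C$, between the two that start from unanimity.

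### C. Large-$q$ limit

The trinomial coefficients satisfy [15]

$$
\sum_{n\ge0}T_nx^n=\frac1{\sqrt{(1+x)(1-3x)}},\qquad u_n\sim\sqrt{\frac3{4\pi n}}.
$$

The second relation gives $\chi_q\sim\sqrt{3q/\pi}$ and $\varepsilon_c\sim\sqrt{3\pi/(16q)}$, as in Ref. [6]. The first shows that $E_q(x)$ decreases to $\sqrt{(1-3x)/(1+x)}$. Thus for every $p<1/2$,

$$
\lim_{q\to\infty}O^*=\frac{1-2p}{1-p+p^2}. \tag{14}
$$

This vanishes linearly at $p=1/2$. The square-root region must therefore shrink as $q$ grows.

## IV. CRITICAL BEHAVIOR AND UNIVERSALITY

### A. Order parameter scaling near $p_c(q)$

On the curve of Sec. III B put $\rho=3x=\sqrt{4-3O^2}-1$. Then

$$
\tfrac34O^2\le1-\rho\le O^2,\qquad 1-\rho=\tfrac34O^2+\mathcal O(O^4).
$$

Along the curve, Eq. (5) becomes

$$
\Lambda=\frac{\Phi(\rho)-1}{2}+(p_c-p)\Big(1+\frac\rho3\Big)\sum_{n=0}^{q-1}u_n\rho^n, \tag{15}
$$

where

$$
\Phi(\rho)=\varepsilon_c\Big(1+\frac\rho3\Big)\sum_{n=0}^{q-1}u_n\rho^n+u_q\rho^q.
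$$

The polynomial $\Phi$ has degree $q$, nonnegative coefficients and $\Phi(1)=1$.

Summing Eq. (8) over group sizes $1,\dots,q$ gives $\sum_{n<q}nu_n=(2q-1)\chi_q/6-qu_q/2$. Therefore

$$
m_q\equiv\Phi'(1)=\frac{(4q+1)(1-u_q)}{12}+qu_q\Big(1-\frac{2\varepsilon_c}{3}\Big). \tag{16}
$$

We have $2q/9\le m_q\le q$, and $m_q\sim q/3$ for large $q$. Near the transition, Eq. (15) reads $\Lambda\simeq\lambda-gO^2$ with

$$
g=\tfrac38m_q.
$$

As $p\uparrow p_c$ we obtain

$$
(O^*)^2\sim\frac{32\chi_q}{9m_q}\,(p_c-p). \tag{17}
$$

Hence $\beta=1/2$ for each fixed $q$.

For $q=1$ the coefficient is $64/9$, as the solution of Ref. [3] requires. The expansion in Ref. [6] holds $G/O$ and $H$ at their disordered values, although both vary at order $O^2$. Its coefficient is too large by the factor $4m_q/(1-u_q)$, which is $3$ at $q=1$ and grows as $4q/3$.

### B. Slow and fast relaxation

We now derive estimates off the curve that are uniform in $q$, assuming $|\varepsilon|\le Cq^{-1/2}$. The curve is $s=\bar s(O)=(4-\sqrt{4-3O^2})/3$. Define

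$$
v=s-\bar s(O),\qquad \mathcal B_\zeta=\{|O|\le\zeta,\ |v|\le\zeta\}.
$$

All estimates in this subsection hold on $\mathcal B_\zeta$ for $\zeta$ below an absolute constant, with constants independent of $\zeta$.

The probability $w_n$ depends on $f_\pm$ only through $f_+f_-$. Fourier inversion therefore gives

$$
w_n=\frac1\pi\int_0^\pi\psi^n\,d\theta,\qquad \psi=1-s+\sqrt{s^2-O^2}\,\cos\theta. \tag{18}
$$

On $\mathcal B_\zeta$ we have $|\psi|\le e^{-c(O^2+\theta^2)}$ and $|\partial_s\psi|+|\partial_s^2\psi|\le C(O^2+\theta^2)$. The derivatives $\partial_{O^2}\psi$ and $\partial_{O^2}\partial_s\psi$ are bounded. Differentiating Eq. (18) gives

$$
|\partial_s^jw_n|\le C(n+1)^{-1/2}\quad(j\le2),\qquad
|\partial_{O^2}\partial_s^jw_n|\le C(n+1)^{1/2}\quad(j\le1).
$$

It follows that $|\partial_s\Lambda|+|\partial_s^2\Lambda|\le C$ and $|\partial_{O^2}\partial_s\Lambda|\le Cq$. Also $H\ge c$ and $H=1-u_q+\mathcal O(qO^2+|v|)$.

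Put $k=\partial_s\Lambda(0,2/3)$. Expanding in $v$ about Eq. (15), and using $\Phi''\le q^2$, we find

$$
\Lambda=\lambda-gO^2+kv+\mathcal O\big((|\lambda|+qO^2+|v|)^2\big). \tag{19}
$$

We also need bounds when $qO^2$ is not small. For $0\le j\le q$, concavity gives $1-\rho^j\ge(j/q)(1-\rho^q)$. Hence

$$
\tfrac29(1-\rho^q)\le1-\Phi(\rho)\le1-\rho^q.
$$

The second term of Eq. (15) has modulus at most $|\lambda|$. Therefore

$$
\begin{aligned}
\Lambda&\le|\lambda|+C|v|-c\min(qO^2,1),\\
|\Lambda|&\le|\lambda|+C|v|+C\min(qO^2,1).
\end{aligned} \tag{20}
$$

Finally, inserting $O^2=(3\bar s-2)(2-\bar s)$ in Eq. (3) gives

$$
\dot v=-Av+\mathcal O(O^2|\Lambda|),\qquad A=H\,\frac{8-3s-3\bar s}{4-2s}\ge c. \tag{21}
$$

Here $A=A_0+\mathcal O(qO^2+|v|)$, with $A_0=\frac32(1-u_q)$. Thus $v$ relaxes at a rate of order one for every $q$, and $O$ is the only slow variable.

## V. EXACT FINITE-SIZE SCALING

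We return to the $N$-agent process. Let $N\to\infty$, with $q$ and $p$ allowed to depend on $N$, in the window

$$
p-p_c(q)=\mathcal O(N^{-1/2}). \tag{22}
$$

Then $|\varepsilon|\le Cq^{-1/2}$, and $1/5\le p\le4/5$ for large $N$. We prove the following two scaling forms.

**(i) Subextensive groups, $q/N\to0$.** Define

$$
\ell=\Big[\frac{8(1-u_q)}{9m_qN}\Big]^{1/4},\qquad
\omega=\Big[\frac{m_q(1-u_q)}{8N}\Big]^{1/2},\qquad
r=\frac{4\chi_q(p_c-p)}{3\omega}. \tag{23}
$$

If $r$ converges, the stationary law of $X=O/\ell$ converges, with all moments, to

$$
\boxed{\,P_r(X)\propto\exp\Big(\frac{rX^2}{2}-\frac{X^4}{4}\Big).\,} \tag{24}
$$

The finite-dimensional distributions of the stationary process $X(t/\omega)$ converge to those of $dX=(rX-X^3)\,dt+\sqrt2\,dW$, where $W$ is a Brownian motion.

**(ii) Extensive groups, $q/N\to\alpha\in(0,1]$.** Define

$$
y=\sqrt{\frac{3N}{2}}\,O,\qquad b=\sqrt{\frac{8N}{3}}\,(1-2p),\qquad
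e_\alpha(y)=\operatorname{erf}\Big(y\sqrt{\frac{\alpha}{2(1-\alpha)}}\Big), \tag{25}
$$

with $e_1(y)=\operatorname{sgn}y$. If $b$ converges, the stationary law of $y$ converges, with all moments, to

$$
\boxed{\,P_{\alpha,b}(y)\propto\exp\Big(-\frac{y^2}{2}+b\int_0^ye_\alpha(y')\,dy'\Big).\,} \tag{26}
$$

For $\alpha<1$, the finite-dimensional distributions of the stationary process $y(t)$ converge to those of $dy=\frac12[b\,e_\alpha(y)-y]\,dt+dW$.

In the proofs, constants may depend on the bound in Eq. (22), on $\alpha$, and on the order of a moment.

### A. Estimates valid for every group size

Let $\mathbb E$ and $\mathbb P$ refer to one attempted update from a fixed configuration. For an observable $f$, put

$$
Lf=N\,\mathbb E[\Delta f],\qquad Qf=N\,\mathbb E[(\Delta f)^2].
$$

Stationarity means $\langle Lf\rangle=0$. From Eq. (1),

$$
\begin{aligned}
\Delta M&=\eta\big(1-\tfrac12\sigma^2\big)-\tfrac12\eta^2\sigma,\\
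\Delta K&=\eta^2\big(1-\tfrac32\sigma^2\big)+\tfrac12\eta\sigma,\\
(\Delta M)^2&=\eta^2\big(1-\tfrac12\sigma^2\big)-\tfrac12\eta\sigma.
\end{aligned} \tag{27}
$$

Let $h=\mathbb P(S\ne0)$. An attempt changes the configuration with probability between $h/5$ and $h$.

We may draw the group first and then the selected agent from the remaining $N-q$. Given the group, the mean of $\sigma$ is $(M-S)/(N-q)$. This gives the exact drift

$$
LO=\varepsilon\,\mathbb E\big[(1-\tfrac12\sigma^2)\operatorname{sgn}S\big]-\frac O2+\frac{OR}{2},\qquad R=\frac{N(1-h)}{N-q}. \tag{28}
$$

The dynamics can be slow when nearly all agents are neutral, so we first show that such states carry negligible weight. We use two inequalities:

$$
h\ge\frac s5,\qquad\text{and}\qquad h_1\equiv\mathbb P(S\ne0,\ \sigma\ne0)\le4sh\quad\text{if }M\ne0. \tag{29}
$$

For the first, exchange the selected agent with a random member of the group. The new group is again uniform. If the two exchanged opinions differ, at least one of the two group sums is nonzero. Hence

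$$
2h\ge1-f_+^2-f_-^2-f_0^2\ge\tfrac12(s-|O|).
$$

Since also $|O|=|\mathbb ES|/q\le h$, we get $5h\ge s$.

For the second, suppose first that $q\le N/2$. Given the group, $\sigma\ne0$ has probability at most $K/(N-q)\le2s$, which suffices.

Now let $q>N/2$ and, by symmetry, $M>0$. Pair each negative agent with a distinct positive agent. Exchanging all partners reverses the contribution of the paired agents to $S$ and leaves the rest unchanged. The group contains an unpaired positive agent with probability at least $1/2$. So $h\ge1/4$, and $h_1\le s\le4sh$.

Consider the function $V=K+\frac98\mathbf 1_{M\ne0}$, whose jumps have size less than $3$.

If $M=0$, every jump raises $V$ by at least $1/8$. Thus $\mathbb E\Delta V\ge h/40$.

If $M\ne0$, a neutral agent with $S\ne0$ raises $V$ by $1$, unless its move makes $M=0$. That exception has conditional probability at most $4/5$ and lowers $V$ by $1/8$. Thus $\mathbb E\Delta V\ge(h-h_1)/10-3h_1$.

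Set $s_0=1/400$. By Eq. (29), both cases give $\mathbb E\Delta V\ge h/40$ when $s\le2s_0$. Moreover $\mathbb E(\Delta V)^2\le9h$ and $Nh\ge1/5$. For a small fixed $\vartheta>0$ it follows that

$$
Le^{-\vartheta V}\le
\begin{cases}
-c\,e^{-\vartheta V},& s\le2s_0,\\
CNe^{-2\vartheta s_0N},& s>2s_0.
\end{cases}
$$

Averaging and applying Markov's inequality gives

$$
\pi(s\le s_0)\le CNe^{-\vartheta s_0N}. \tag{30}
$$

### B. Subextensive groups

Put $\delta=\sqrt{q/N}\to0$. Then $\omega\asymp\delta$, $\ell^2\asymp\delta/q$ and $\lambda=r\omega=\mathcal O(\delta)$. By passing to subsequences, we may assume that $q$ is either constant or tends to infinity.

For an urn of $N$ balls of three colors, the laws of $n$ draws with and without replacement differ by at most $6n/N$ in variation norm [17]. We apply this with $n=q+1$ to the expectations in Eqs. (27) and (28), and obtain

$$
\begin{aligned}
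LO&=O\Lambda+\mathcal O\big((|\varepsilon|+|O|)\delta^2\big),\\
Ls&=F_s+\mathcal O(\delta^2),\\
N\,QO&=\big(1-\tfrac s2\big)H-\tfrac12\varepsilon OG+\mathcal O(\delta^2).
\end{aligned} \tag{31}
$$

The small prefactor $|\varepsilon|+|O|$ comes from the exact form (28). It is what allows us to reach every $q=o(N)$.

**Localization.** The drift $(LO,Ls)$ converges uniformly on $s\ge s_0/2$ to a Lipschitz field. For constant $q$, this field is Eq. (2) at $p_c$. For $q\to\infty$ it is $(-O/2,\,1-3s/2)$, because $\varepsilon\to0$ and because $|\psi|\le1-s(1-|\cos\theta|)$ in Eq. (18) forces $w_q\to0$.

Fix $\zeta>0$. In both cases the limiting flow preserves $s\ge s_0$ and carries this whole region into $\mathcal B_{\zeta/2}$ at some fixed time $t_0$. For constant $q$ this was shown in Sec. III B.

The process $(O,s)$ has jumps of order $1/N$ at total rate at most $N$. By the exponential martingale inequality and Gronwall's lemma [18], it stays within any fixed distance of the flow up to time $t_0$, except with probability exponentially small in $N$. Starting from $\pi$ and using Eq. (30), we conclude that $\pi(\mathcal B_\zeta^{\,c})$ is exponentially small.

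Every observable below is bounded by a power of $N$. The complement of $\mathcal B_\zeta$ therefore contributes $o(1)$ to every average.

**Moment bounds.** Put $Y=v/\delta$ and $Z=\min(X^2,1/\delta)$. The jumps of $X$ and $Y$ tend to zero, with $QX\le C\delta$ and $QY\le C$. On $\mathcal B_\zeta$, Eqs. (20), (21) and (31) give

$$
\begin{aligned}
LX&=X\Lambda+\mathcal O(\delta^{3/2}+\delta^2|X|),\qquad \Lambda/\delta\le C+C|Y|-cZ,\\
LY&=-AY+\mathcal O\big(O^2(1+|Y|+Z)+\delta\big).
\end{aligned} \tag{32}
$$

For odd $n$, Taylor's formula gives

$$
\delta^{-1}LX^{2n}\le-cX^{2n}Z+CX^{2n}|Y|+C(1+X^{2n}).
$$

Because $1/\delta\to\infty$, the last term is at most $\frac c4X^{2n}Z$ plus a constant.

The middle term is also at most $\frac c4X^{2n}Z$, unless $Z<4C|Y|/c$. In that case $|Y|\le\zeta/\delta$ implies $Z<1/\delta$ for small $\zeta$. Then $X^2=Z<4C|Y|/c$, and the middle term is at most a constant times $Y^{n+1}$.

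For $Y$ we use $O^2\le\zeta^2$ and $|Y|^nZ\le Y^{n+1}+X^{2n}Z$. With new constants independent of small $\zeta$, the two estimates become

$$
\begin{aligned}
\delta^{-1}LX^{2n}&\le-cX^{2n}Z+C(1+Y^{n+1}),\\
LY^{n+1}&\le-cY^{n+1}+C+C\zeta^2X^{2n}Z.
\end{aligned} \tag{33}
$$

Taking stationary averages gives, for large $N$,

$$
\langle X^{2n}Z\rangle\le C+C\langle Y^{n+1}\rangle,\qquad
\langle Y^{n+1}\rangle\le C+C\zeta^2\langle X^{2n}Z\rangle.
$$

For $\zeta$ small enough, these inequalities bound both averages. Since $Z\ge1$ when $|X|\ge1$, all moments of $X$ and $Y$ are bounded uniformly in $N$.

**Elimination of the fast variable.** In what follows, $o(1)$ denotes a quantity whose moments under $\pi$ all vanish as $N\to\infty$. Note that $g\ell^2=\omega$. Equations (19) and (32), with the moment bounds, give

$$
LX=\omega(rX-X^3)+k\delta XY+\delta\,o(1),\qquad L(XY)=-A_0XY+o(1).
$$

In the second relation, the product of the jumps contributes at most $\sqrt{QX\,QY}\le C\sqrt\delta$.

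The coupling to $Y$ cancels for the corrected variable

$$
\tilde X=X+\frac{k\delta}{A_0}XY=X\Big(1+\frac{kv}{A_0}\Big)=X+o(1).
$$

Its jumps are $\Delta X\,[1+\mathcal O(|v|+|O|+1/N)]$. By Eqs. (23) and (31), $QX=\omega[2+o(1)]$. Hence

$$
L\tilde X=\omega\big[r\tilde X-\tilde X^3+o(1)\big],\qquad Q\tilde X=\omega\,[2+o(1)]. \tag{34}
$$

For smooth compactly supported $\varphi$, the identity $\langle L\varphi(\tilde X)\rangle=0$ now gives

$$
\big\langle\varphi''(\tilde X)+(r\tilde X-\tilde X^3)\varphi'(\tilde X)\big\rangle\to0.
$$

Every subsequential limit law $P$ therefore satisfies $P'=(rX-X^3)P+\text{const}$ in the sense of distributions. The constant vanishes because $P$ is even. This proves Eq. (24), and the moment bounds give convergence of all moments.

For the dynamics, Eq. (34) expresses $\tilde X(t/\omega)-\tilde X(0)$ as the time integral of $r\tilde X-\tilde X^3$, plus a martingale, plus a remainder. By stationarity the remainder vanishes in probability, uniformly on bounded time intervals.

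The martingale has vanishing jumps, and its predictable quadratic variation tends to $2t$. By the martingale central limit theorem [19], it converges to $\sqrt2\,W$, independent of the initial value. The drift is locally Lipschitz and confining, so the solution of the integral equation depends continuously on the initial value and the driving path. This completes the proof of (i).

### C. Extensive groups

In the variable $y$, Eq. (28) reads

$$
Ly=\frac{3b}{4}\,\mathbb E\big[(1-\tfrac12\sigma^2)\operatorname{sgn}S\big]-\frac y2+\frac{yR}{2}. \tag{35}
$$

For $q$ close to $N$, the factor $R$ can be of order $N$, so the last term needs care.

**Moment bounds.** Hoeffding's inequality [20] applies to a sum of $n$ draws without replacement from values in $[-1,1]$. It bounds the probability of a one-sided deviation $d$ from the mean by $e^{-d^2/(2n)}$. We apply it to the $N-q$ agents outside the group, with $d=q|O|$:

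$$
1-h\le\mathbb P(yS\le0)\le\exp\Big(-\frac{cNy^2}{N-q}\Big). \tag{36}
$$

Hence $y^2R\le C$, and $y\,Ly\le-y^2/2+C|y|+C$. Since $Qy\le3/2$, it follows that $Ly^{2n}\le-\frac n2y^{2n}+C$ for every $n$. All moments of $y$ are therefore bounded.

**No accumulation at the origin.** Let $M_0=\zeta\sqrt N+1$. Take the convex function $\phi(M)$ with $\phi'=M/M_0$ for $|M|\le M_0$ and $\phi'=\operatorname{sgn}M$ otherwise.

The last term of Eq. (28) has the sign of $M$, so it contributes nonnegatively to $L\phi$. By Eq. (29), jumps occur at rate at least $Ns/25$. Convexity then gives

$$
L\phi\ge-|\varepsilon|N-\frac{|M|}{2}+\frac{Ns}{50M_0}\,\mathbf 1_{|M|\le\zeta\sqrt N}.
$$

The first two terms have averages $\mathcal O(\sqrt N)$. With Eq. (30), we obtain

$$
\pi\big(|M|\le\zeta\sqrt N\big)\le C\zeta+o(1). \tag{37}
$$

To find limits in probability, it is therefore enough to consider configurations with $s\ge s_0$ and with $|y|$ in a compact subset of $(0,\infty)$.

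**The limiting drift.** For $\alpha=1$, Eq. (36) shows on these configurations that $\mathbb P(\operatorname{sgn}S=\operatorname{sgn}y)\to1$. It also shows that $h\to1$ and $y^2R\to0$.

For $\alpha<1$, condition on the selected agent. Then $S$ has mean $qO+\mathcal O(1)$ and variance $\alpha(1-\alpha)Ns\,[1+o(1)]$. A sum of bounded values sampled without replacement is asymptotically normal whenever its variance diverges [21]. Therefore $h\to1$, $R\to0$, and

$$
\mathbb E[\operatorname{sgn}S\mid\sigma]=\operatorname{erf}\Big(y\sqrt{\frac{\alpha}{3s(1-\alpha)}}\Big)+o(1).
$$

In both cases, Eq. (27) gives $Ls=1-\frac32s+\mathcal O(1-h+|\varepsilon|)$. The identity $\langle L(s-\frac23)^2\rangle=0$ then forces $\langle(s-\frac23)^2\rangle\to0$. Consequently

$$
Ly=\tfrac12\big[b\,e_\alpha(y)-y\big]+\tfrac12yR+o(1),\qquad Qy=1+o(1). \tag{38}
$$

Bounded convergence also gives $\langle y^2R\rangle\to0$.

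Let $\varphi$ be smooth, compactly supported and even. Then $|\varphi'(y)|\le C|y|$, so the term $yR$ drops out of $\langle L\varphi\rangle=0$ in the limit. Every subsequential limit law $P$ thus satisfies

$$
\int\big[\varphi''+(b\,e_\alpha-y)\varphi'\big]\,dP=0.
$$

For odd $\varphi$ the same equation holds by symmetry. As before, $P'=(b\,e_\alpha-y)P$, which proves Eq. (26).

If $\alpha<1$, then $R$ is bounded and $yR=o(1)$. The martingale argument of Sec. V B applies directly to Eq. (38). This completes the proof of (ii).

### D. Exponents and Binder cumulant

The density (26) has $\ln P_{\alpha,b}\sim-y^2/2$ at large $|y|$, so no rescaling turns it into a member of the family (24). If $q/N$ does not tend to zero, case (ii) holds along a subsequence. Hence, in the window (22), **the limit laws are those of the mean-field Ising model if and only if $q/N\to0$.**

Since moments converge, the limit laws determine the scaling functions of $\langle|O|\rangle$ and of

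$$
\chi_O=N\big(\langle O^2\rangle-\langle|O|\rangle^2\big),\qquad
U=1-\frac{\langle O^4\rangle}{3\langle O^2\rangle^2}.
$$

In both regimes, a change of order one in $r$ or $b$ corresponds to a change of order $N^{-1/2}$ in $p$. Throughout the window,

$$
\langle|O|\rangle\asymp(Nq)^{-1/4},\qquad \chi_O\asymp(N/q)^{1/2}. \tag{39}
$$

The powers of $q$ are those measured for the majority-vote model in Ref. [9]. The finite-size exponents, defined with respect to $N$, are as follows.

| Group size | $1/\nu$ | $\beta/\nu$ | $\gamma/\nu$ | Relaxation timescale | Limit law |
|---|---|---|---|---|---|
| $q$ fixed | $1/2$ | $1/4$ | $1/2$ | $N^{1/2}$ | Eq. (24) |
| $q\asymp N^a$, $0<a<1$ | $1/2$ | $(1+a)/4$ | $(1-a)/2$ | $N^{(1-a)/2}$ | Eq. (24) |
| $q\sim\alpha N$ | $1/2$ | $1/2$ | $0$ | $1$ (for $\alpha<1$) | Eq. (26) |

In the middle row the scaling functions are still of Ising form, and the exponents change only through the $q$-dependent amplitudes. In the last row the functions themselves change, and the susceptibility stays finite. The value $\beta=1$ agrees with Eq. (14).

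At $p=p_c(q)$ and $q=o(N)$, the Binder cumulant tends to the mean-field Ising value [12]

$$
U=1-\frac{\Gamma(1/4)^4}{24\pi^2}\approx0.2705.
$$

For extensive groups, $p=p_c(q)$ corresponds to $b=\sqrt{\pi/(2\alpha)}$. At $\alpha=1$, Eq. (26) becomes $\exp(-y^2/2+b|y|)$, which has the same dependence on $|y|$ as the two-state solution of Ref. [10]. The critical distribution then has two peaks, at $y=\pm\sqrt{\pi/2}$. Its moments are those of a truncated Gaussian and give $U\approx0.308$.

## VI. SUMMARY AND CONCLUSION

We have solved the mean-field equations of the BChS model with group interactions for every group size. The equation of state (6) describes the whole ordered phase, and Eq. (9) gives its boundary in closed form. The transition is continuous, all trajectories converge, and each added group member strictly increases both the order and the critical noise.

For the $N$-agent model, the critical fluctuations are decided by the ratio $q/N$. When it vanishes, the quartic Ising law holds with the amplitudes (23), however fast $q$ grows. This includes the original model at $q=1$. When the ratio has a positive limit, the law (26) replaces it. The largest groups considered in Ref. [6], with $q=500$ and $N=1024$, have $q/N\approx0.49$, so Eq. (26) is the natural comparison for those data.

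Two questions remain open here. We have not bounded the rate of convergence to the limit laws. At $\alpha=1$ we have determined the stationary law but not the limiting dynamics.
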